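\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\title[Inversion of adjunction for quotient singularities]
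{Inversion of adjunction for quotient singularities: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Nakamura and Shibata: the precise inversion of adjunction and the lower semi-continuity of minimal log discrepancies for klt complete intersections in quotient singularities, with possibly non-linear group actions. The proof consists of a dimension count in an affine space and an argument on one log resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model program. Shokurov \cite{Sho04} reduced the termination of flips to two properties of them, the ascending chain condition and lower semi-continuity (LSC). This paper concerns the second property and the related precise inversion of adjunction (PIA). The ground field $k$ is algebraically closed of characteristic zero.

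\begin{conj}[LSC conjecture, \cite{Amb99}]\label{conj:LSC}
For a log pair $(X,\fa)$, the number $\mld_x(X,\fa)$ is a lower semi-continuous function of the closed point $x\in X$.
\end{conj}

This was established in dimension at most three in \cite{Amb99}, for smooth varieties in \cite{EMY03}, for local complete intersections in \cite{EM04}, and for quotient singularities in \cite{Nak16}. Nakamura and Shibata obtained the following theorem, first for linear group actions \cite{NS22} and then in general \cite{NS25}.

\begin{thm}[$=$ Theorem \ref{thm:LSC}]\label{thm:introLSC}
Conjecture \ref{conj:LSC} holds on every klt variety that is a subvariety of codimension $c$, locally defined by $c$ equations, in a variety with quotient singularities.
\end{thm}

They later removed the klt hypothesis \cite{NS26b}, and a recent preprint of Landi \cite{Lan26} proves Conjecture \ref{conj:LSC} in general. In \cite{NS25}, Theorem \ref{thm:introLSC} is deduced from a case of the next conjecture.

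\begin{conj}[PIA conjecture, {\cite[17.3.1]{Kol92}}]\label{conj:PIA}
If $(X,\fa)$ is a log pair and $D\subset X$ is a normal Cartier prime divisor on which no factor of $\fa$ vanishes identically, then
$\mld_x(X,\fa\OO_X(-D))=\mld_x(D,\fa\OO_D)$ at each closed point $x\in D$.
\end{conj}

It holds for smooth varieties \cite{EMY03} and for local complete intersections \cite{EM04}. It can fail on a quotient singularity when $D$ is not klt \cite{NS26a}. The main result of \cite{NS25} is the following positive statement.

\begin{thm}[$=$ Corollary \ref{cor:PIA}]\label{thm:introPIA}
Let $X$ be a variety with a quotient singularity at $x$. Let $Y\ni x$ be a subvariety of codimension $c$ defined by $c$ equations at $x$, and let $D\ni x$ be a prime divisor on $Y$ that is Cartier at $x$. Assume that $Y$ and $D$ are klt at $x$. If no factor of an $\mathbb R$-ideal $\fa$ on $Y$ vanishes identically on $D$, then
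\[
\mld_x\bigl(Y,\fa\OO_Y(-D)\bigr)=\mld_x(D,\fa\OO_D).
\]
\end{thm}

Our purpose is to give an elementary proof of Theorems \ref{thm:introLSC} and \ref{thm:introPIA}. The earlier proofs take two routes.
\begin{itemize}
\item The proof in \cite{NS25} develops arc spaces and codimension formulae for singular schemes over $k[t][[x_1,\dots,x_N]]$ and $k[x_1,\dots,x_N][[t]]$. To find twisted arcs that leave the singular locus, it uses rational chain connectedness \cite{HM07}, the existence of sections \cite{GHS03}, and functorial desingularization \cite{Tem12}. The treatment in \cite{NS26b} also uses arc spaces of singular schemes, together with \cite{Tak03} or with \cite{HM07} and \cite{GHS03}.
\item Gongyo, Nakamura and Shibata \cite{GNS26} derive PIA for dlt pairs from LSC on an auxiliary variety of one higher dimension, which need not have quotient singularities even when $X$ does. The required LSC follows from \cite{Lan26}, which rests on crepant resolutions by Artin stacks and motivic integration on them. This route gives more general theorems than ours. Liu \cite{Liu26} has also announced LSC and, through it, PIA for plt pairs; we know that preprint only from the account in \cite{GNS26}.
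\end{itemize}

We use neither arc spaces of singular varieties nor a change of variables formula, and we assume no case of Conjecture \ref{conj:LSC}. Let $h_1,\dots,h_c$ be the equations of $Y$, put $h=h_1\cdots h_c$, and let $E$ be a divisor over $X$ with center $x$. The key point (Proposition \ref{prop:key}) is that for every large $m$ there is a divisorial valuation $w$ with center $x$ such that
\[
w(h_i)\ge m,\qquad w(\fa)\ge\ord_E\fa,\qquad a_w(X,h)\le a_E(X,h).
\]
This follows from Krull's principal ideal theorem in an affine space of jets and two determinant computations. Non-linear actions cause no extra work, since only Taylor expansions at one point are involved. If $Y$ is klt, the classical inversion of adjunction turns the last inequality into a bound, independent of $m$, on the orders of $w$ along the exceptional divisors of a log resolution. For large $m$ the center of $w$ must therefore lie on the strict transform of $Y$. There, ordinary adjunction finishes the proof. Apart from resolution of singularities, the deepest result we use is \cite[Theorem 5.50]{KM98}.

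Several ingredients are borrowed. Cutting a cone of jets by the equations of a subvariety is the method of \cite{EMY03,EM04}. Twisted jets and the age come from \cite{DL02,Yas04}. Lemmas \ref{lem:A} and \ref{lem:B} are twisted, finite-level forms of the correspondence between contact loci and valuations in \cite{ELM04}; we prove them directly by differentiation, in the spirit of \cite{dFD20}. Controlling jets over the singular locus by discrepancy bounds goes back to \cite{Mus01}. The closest earlier argument to our last step is \cite[Proposition 4.3]{GNS26}, where high contact with a plt divisor is exploited on a log resolution. What we add is the direct construction of $w$ on $X$, which replaces both the search for twisted arcs on $Y$ and the appeal to LSC.

Section \ref{sec:pairs} collects the standard facts we need. Section \ref{sec:jets} constructs $w$. Section \ref{sec:PIA} proves the PIA formula for complete intersections, and Section \ref{sec:main} derives the two theorems above.

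\section*{Notation}

\begin{itemize}
\item Varieties are integral, separated and of finite type over $k$. For singularities of pairs we use the terminology of \cite{KM98}.
\item For each $r\ge1$ we fix a primitive $r$-th root of unity $\zeta_r\in k$.
\item A group action is \emph{free in codimension one} if it is free outside a closed subset of codimension at least two.
\end{itemize}

\section{Log pairs}\label{sec:pairs}

An \emph{$\mathbb R$-ideal} on a variety $X$ is an expression $\fa=\prod_{i=1}^p\fa_i^{\delta_i}$ with non-zero ideal sheaves $\fa_i$, its \emph{factors}, and real numbers $\delta_i>0$. A function stands for the ideal it generates. When $X$ is normal and $\mathbb Q$-Gorenstein, $(X,\fa)$ is called a \emph{log pair}.

A \emph{divisorial valuation} over $X$ is a valuation $v=q\ord_E$, where $q$ is a positive integer and $E$ is a prime divisor on a normal variety $X'$ that is proper and birational over $X$. We put $v(\fa)=\sum\delta_iv(\fa_i)$ and
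\[
a_v(X)=q\,(1+\ord_EK_{X'/X}),\qquad a_v(X,\fa)=a_v(X)-v(\fa),
\]
and we write $a_E$ for $a_v$ when $q=1$. For a closed point $x$, we define $\mld_x(X,\fa)$ as the infimum of $a_v(X,\fa)$ over the divisorial valuations with center $x$. This is the usual invariant: it equals the infimum over prime divisors if that is non-negative, and is $-\infty$ otherwise. If $X$ is a point, we set it equal to $0$. Minimal log discrepancies and the klt property are unchanged by \'etale morphisms.

\begin{lem}\label{lem:snc}
Let $(X,\fa)$ be a log pair and $W\to X$ a birational morphism from a smooth variety. Suppose that each $\fa_i\OO_W$ is invertible, and that the corresponding divisors and $K_{W/X}$ are supported on a simple normal crossing divisor $\sum F_j$. Put $a_j=a_{F_j}(X,\fa)$.
\begin{enumerate}
\item Every divisorial valuation $v$ with a center on $W$ satisfies $a_v(X,\fa)\ge\sum_j a_jv(F_j)$.
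\item Let $q_j\ge0$ be integers, not all zero, and let $S$ be a component of $\bigcap_{q_j>0}F_j$. The monomial valuation $v$ along $S$ with weights $q_j$ is divisorial, and $a_v(X,\fa)=\sum_ja_jq_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $a_v(X,\fa)-\sum a_jv(F_j)=a_v(W)-\sum v(F_j)$. The right side is non-negative because $(W,\sum F_j)$ is log canonical. A monomial valuation with integer weights is a multiple of the divisor of a weighted blow-up, and for it the right side is zero.
\end{proof}

\begin{thm}[{\cite[17.6]{Kol92}, \cite[Theorem 5.50]{KM98}}]\label{thm:IA}
Let $X$ be a normal $\mathbb Q$-Gorenstein variety and $S$ a normal Cartier prime divisor. Let $\Delta$ be an effective $\mathbb Q$-Cartier $\mathbb Q$-divisor whose support does not contain $S$. If $(S,\Delta|_S)$ is klt at $x\in S$, then $(X,S+\Delta)$ is plt at $x$. In particular, $(X,\tau S+\Delta)$ is klt at $x$ for $0\le\tau<1$.
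\end{thm}

\begin{defi}[{\cite[Definition 8.1]{NS25}}]\label{defi:qs}
A variety $X$ has a \emph{quotient singularity} at a closed point $x$ if $\OO_{X,x}$ is isomorphic to the local ring, at the image of a smooth closed point, of the quotient of a quasi-projective variety by a finite group of automorphisms.
\end{defi}

Such an $X$ is normal, Cohen--Macaulay and $\mathbb Q$-Gorenstein near $x$ \cite[5.10, 5.15]{KM98}. Pass to the stabilizer of the smooth point, divide by the subgroup generated by pseudo-reflections, and shrink (see \cite[3.17, 3.18]{Kol13}). This gives an \'etale morphism $M/G\to X$ such that
\begin{itemize}
\item $M$ is a smooth affine variety, and the finite group $G$ acts on it freely in codimension one;
\item $G$ fixes a closed point $y\in M$ lying over $x$.
\end{itemize}
The morphism $M\to M/G$ is \'etale in codimension one. So a divisorial valuation $v$ over $M$ restricts to a divisorial valuation $v'$ over $M/G$, and the ramification formula (\cite[proof of Proposition 5.20]{KM98}) reads
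\begin{equation}\label{eq:ram}
a_v(M)=a_{v'}(M/G).
\end{equation}

\section{Twisted jets of quotient singularities}\label{sec:jets}

In this section a finite group $G$ acts, freely in codimension one, on a smooth affine variety $M$ of dimension $N\ge1$. We write $\pi\colon M\to X=M/G$ for the quotient.

\subsection{Contact loci}

Let $\gamma\in G$ be an element of order $r$ that fixes a closed point $y\in M$, and put $x=\pi(y)$. Choose \emph{eigen-coordinates} at $y$, that is, a regular system of parameters $x_1,\dots,x_N$ with
\[
\gamma^*x_i=\zeta_r^{e_i}x_i,\qquad 1\le e_i\le r .
\]
Put $\age'(\gamma)=\sum_ie_i/r$. Let $s$ be a variable and $t=s^r$. Fix an integer $m\ge1$, and consider the affine space
\[
V=\Spec k[u_{il}\mid 1\le i\le N,\ 0\le l<m],\qquad \deg u_{il}=e_i+rl>0 .
\]

We identify $f\in\OO_{X,x}$ with its Taylor series in $x_1,\dots,x_N$. Since $f$ is $\gamma$-invariant, each monomial $\prod x_i^{n_i}$ in this series has $r\mid\sum e_in_i$. Hence
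\[
f\Bigl(s^{e_1}\sum_{l<m}u_{1l}t^l,\ \dots,\ s^{e_N}\sum_{l<m}u_{Nl}t^l\Bigr)=\sum_{n\ge0}f^{(n)}t^n,
\]
where $f^{(n)}$ is a homogeneous polynomial of degree $rn$ in the $u_{il}$. For a $k$-algebra $R$ and series $\eta_i=\sum_{l\ge0}\eta_{il}t^l\in R[[t]]$, we then have
\begin{equation}\label{eq:trunc}
f(s^{e_1}\eta_1,\dots,s^{e_N}\eta_N)\equiv\sum_{n<m}f^{(n)}(\eta_{il})\,t^n \pmod{t^mR[[t]]}.
\end{equation}

For an ideal $\fc\subset\OO_{X,x}$ and $0\le n\le m$, let $\Cont^{\ge n}(\fc)\subset V$ be the common zero set of $f^{(0)},\dots,f^{(n-1)}$ for $f\in\fc$. It is enough to let $f$ run through generators of $\fc$. This set is a \emph{cone}, by which we mean the zero set of homogeneous polynomials. Because the degrees of the variables are positive, every irreducible component of a cone contains the origin. Codimensions are taken in $V$, and the empty set has codimension $\infty$.

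\subsection{Contact loci and log discrepancies}

\begin{lem}\label{lem:A}
Let $E$ be a prime divisor over $X$ whose center is a closed point $x$. There are a point $y\in\pi^{-1}(x)$ and an element $\gamma\in G$ fixing $y$ with the following property. For any eigen-coordinates, any non-zero ideals $\fc_1,\dots,\fc_p\subset\OO_{X,x}$ and any $m\ge\max_i\ord_E\fc_i$, the cone $Z=\bigcap_i\Cont^{\ge\ord_E\fc_i}(\fc_i)$ satisfies
\[
\codim Z+\age'(\gamma)\le a_E(X).
\]
\end{lem}

\begin{proof}
Take a normal model of $X$ on which $E$ is a divisor, and let $M'$ be its normalization in $k(M)$. Let $E'\subset M'$ be a prime divisor above $E$, with ramification index $r$. In characteristic zero, the elements of $G$ that fix $E'$ pointwise form a cyclic group of order $r$, which acts faithfully on the conormal line of $E'$. Let $\gamma$ be the generator that acts on this line by $\zeta_r$. The center of $E'$ on $M$ is a point $y\in\pi^{-1}(x)$, and $\gamma$ fixes $y$.

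At a general closed point of $E'$, averaging over $\langle\gamma\rangle$ gives a regular system of parameters $z_1,\dots,z_N$ of $M'$ such that $E'=(z_1=0)$, $\gamma^*z_1=\zeta_rz_1$, and $\gamma^*z_j=z_j$ for $j\ge2$. Each $x_i$ is an eigenfunction vanishing on $E'$, and $a_{E'}(M)=r\,a_E(X)$ by \eqref{eq:ram}. Therefore
\begin{equation}\label{eq:local}
x_i\in z_1^{e_i}\,k[[z_1^r,z_2,\dots,z_N]],\qquad
z_1\det\Bigl(\frac{\partial x_i}{\partial z_j}\Bigr)=z_1^{\,r\,a_E(X)}\cdot(\text{unit}).
\end{equation}

We deform the curve $z=(s,0,\dots,0)$. Let $R=k[[b_{jl}\mid 1\le j\le N,\ 0\le l<m]]$ and $\beta_j=\sum_{l<m}b_{jl}t^l$. Define $\varphi\colon k[[z_1,\dots,z_N]]\to R[[s]]$ by
\[
\varphi(z_1)=s(1+\beta_1),\qquad \varphi(z_j)=\beta_j\quad(j\ge2).
\]
By \eqref{eq:local}, we have $\varphi(x_i)=s^{e_i}\eta_i$ with $\eta_i=\sum_l\eta_{il}t^l\in R[[t]]$. For $f\in\OO_{X,x}$, the series $f(s^{e_1}\eta_1,\dots,s^{e_N}\eta_N)=\varphi(f)$ is divisible by $s^{\ord_{E'}f}=t^{\ord_Ef}$. By \eqref{eq:trunc}, the point $(\eta_{il})_{l<m}$ therefore satisfies the equations of $Z$. Thus $Z$ is non-empty, and
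\[
\dim Z\ge\trdeg_kk(\eta_{il}\mid l<m).
\]

Put $\theta_1=z_1\,\partial/\partial z_1$ and $\theta_j=\partial/\partial z_j$ for $j\ge2$. The part of the vector $\eta$ that is linear in the $b_{jl}$ is $B\beta$, where
\[
B_{ij}=s^{-e_i}\,(\theta_jx_i)(s,0,\dots,0)\in k[[t]].
\]
By \eqref{eq:local}, the $t$-order of $\det B$ is $d:=a_E(X)-\age'(\gamma)$. So the cokernel of $B$ on $k[[t]]^N$ has dimension $d$, and $B$ has rank at least $Nm-d$ as a $k$-linear endomorphism of $(k[t]/(t^m))^N$. Hence at least $Nm-d$ of the series $\eta_{il}\in R$ with $l<m$ have linearly independent linear parts. Such series are algebraically independent over $k$, so $\dim Z\ge Nm-d$.
\end{proof}

\begin{lem}\label{lem:B}
Let $\gamma\in G$ fix a closed point $y$, and let $Z\subset V$ be a non-empty closed subset. There is a divisorial valuation $w$ over $X$ with center $x=\pi(y)$ such that
\[
a_w(X)\le\codim Z+\age'(\gamma),
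\]
and such that $w(\fc)\ge n$ whenever $Z\subset\Cont^{\ge n}(\fc)$.
\end{lem}

\begin{proof}
Replacing $Z$ by a component of largest dimension, we assume that it is irreducible. Let $L=k(Z)(b_1,\dots,b_N)$ with new variables $b_i$. Regarding the $u_{il}$ as elements of $k(Z)$, put
\[
\eta_i=\sum_{l<m}u_{il}t^l+b_it^m,\qquad \xi_i=s^{e_i}\eta_i\in sL[s].
\]
Define $\alpha\colon\OO_{M,y}\to L[[s]]$ by $\alpha(f)=f(\xi_1,\dots,\xi_N)$. The $\xi_i$ are algebraically independent over $k$, because the $b_i$ are so over $k(Z)(s)$. Since $k(M)$ is algebraic over $K=k(x_1,\dots,x_N)$, the map $\alpha$ is injective and extends to $k(M)\to L((s))$. Let $v=\ord_s\circ\,\alpha$.

We check that $v$ is divisorial. We have $\alpha(K)\subset L(s)$, and the residue field of $\ord_s$ on $L(s)$ is $L$. Let $K_0\subset L$ be the residue field of $v|_K$. Lifts of algebraically independent residues are algebraically independent, so
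\[
\trdeg_{K_0}L\le\trdeg_{\alpha(K)}L(s)=\trdeg_kL+1-N.
\]
Thus $\trdeg_kK_0\ge N-1$. A non-trivial discrete valuation of $k(M)$ whose residue field has transcendence degree at least $N-1$ is divisorial, by Zariski's lemma \cite[Lemma 2.45]{KM98}. Write $v=q\ord_F$.

Since $\alpha(\OO_{X,x})\subset L[[t]]$, the restriction of $v$ to $k(X)$ is $rw$ for a divisorial valuation $w$ with center $x$. The assertion about $w(\fc)$ follows from \eqref{eq:trunc}. It remains to bound $a_w(X)$.

Let $\Der_kL$ act on $L((s))$ coefficientwise, and let $\Lambda\subset L[[t]]^N$ be the $L[[t]]$-submodule generated by the vectors $\partial\eta$ for $\partial\in\Der_kL$. The derivations $\partial/\partial b_i$ show that $\Lambda\supset t^mL[[t]]^N$. Since the $u_{il}$ generate $k(Z)$, the derivations of $k(Z)$ show that $\Lambda/t^mL[[t]]^N$ has dimension at least $\dim Z$ over $L$. So $\Lambda$ has colength at most $\codim Z$. By Nakayama's lemma it has a basis of the form $\partial_1\eta,\dots,\partial_N\eta$, and the colength is $\ord_t\det(\partial_j\eta_i)$. Hence
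\begin{equation}\label{eq:upper}
\ord_s\det(\partial_j\xi_i)\le r\bigl(\codim Z+\age'(\gamma)\bigr).
\end{equation}

On the other hand, take local coordinates $z_1,\dots,z_N$ at a general point of $F$, with $F=(z_1=0)$. Then
\[
dx_1\wedge\dots\wedge dx_N=(\text{unit})\cdot z_1^{\,a_F(M)}\,\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_N .
\]
Evaluate this identity on the $N$ derivations $\partial_j\circ\alpha\colon k(M)\to L((s))$. No $\partial_j$ lowers the $s$-order, so $\partial_j\alpha(z_1)/\alpha(z_1)$ and all $\partial_j\alpha(z_i)$ lie in $L[[s]]$. Using \eqref{eq:ram}, we get
\[
\ord_s\det(\partial_j\xi_i)\ge q\,a_F(M)=a_v(M)=r\,a_w(X).
\]
Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

\subsection{Valuations with high contact}

\begin{prop}\label{prop:key}
Let $E$ be a prime divisor over $X$ whose center is a closed point $x$. Let $\fa$ be an $\mathbb R$-ideal, let $h_1,\dots,h_c\in\fm_x$ be non-zero, and put $h=h_1\cdots h_c$. For every sufficiently large integer $m$, there is a divisorial valuation $w$ with center $x$ such that
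\[
w(h_i)\ge m\quad(1\le i\le c),\qquad w(\fa)\ge\ord_E\fa,\qquad a_w(X,h)\le a_E(X,h).
\]
\end{prop}

\begin{proof}
Put $n_i=\ord_Eh_i\ge1$, and let $m$ be at least all the $n_i$ and all the $\ord_E\fa_j$. Apply Lemma \ref{lem:A} to the ideals $(h_i)$ and $\fa_j$. We obtain a cone $Z$ with $\codim Z+\age'(\gamma)\le a_E(X)$. Let $Z'\subset Z$ be the cone cut out by the further equations
\[
h_i^{(n)}=0\qquad(1\le i\le c,\ \ n_i\le n<m).
\]
They have positive degree, so they vanish at the origin, which lies on every component of $Z$. By Krull's principal ideal theorem,
\[
\codim Z'\le\codim Z+\sum_i(m-n_i).
\]
Lemma \ref{lem:B}, applied to $Z'$, gives $w$ with $w(h_i)\ge m$, $w(\fa_j)\ge\ord_E\fa_j$ and $a_w(X)\le a_E(X)+\sum_i(m-n_i)$. Subtracting $w(h)\ge cm$ yields $a_w(X,h)\le a_E(X,h)$.
\end{proof}

\section{PIA formula for quotient singularities}\label{sec:PIA}

Throughout this section, $X$ is a variety with a quotient singularity at $x$, and $Y\ni x$ is a subvariety of codimension $c$ whose ideal at $x$ is generated by $h_1,\dots,h_c$. We assume that $Y$ is klt at $x$, and we put $h=h_1\cdots h_c$. We shrink $X$ around $x$ whenever convenient.

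Put $Y_i=(h_1=\dots=h_i=0)$, so that $Y_0=X$ and $Y_c=Y$. The $h_i$ form a regular sequence, so each $Y_i$ is Cohen--Macaulay, and it is smooth at every smooth point of $Y$. Thus $Y\cap\Sing Y_i\subset\Sing Y$. Since $Y$ is normal and is cut out in $Y_i$ by $c-i$ equations, $\Sing Y_i$ has codimension at least two in $Y_i$ near $x$. So each $Y_i$ is normal near $x$. By adjunction, $K_{Y_i}=(K_{Y_{i-1}}+Y_i)|_{Y_i}$, and each $Y_i$ is $\mathbb Q$-Gorenstein.

The next lemma is the only place where we need more from the klt hypothesis than normality.

\begin{lem}\label{lem:klt}
Suppose that $g\in\OO_{X,x}$ does not vanish identically on $Y$. There is an $\varepsilon>0$ such that $a_v(X,h)\ge\varepsilon\,v(g)$ for every divisorial valuation $v$ over $X$ with center $x$.
\end{lem}

\begin{proof}
Choose a rational $\varepsilon>0$ such that $(Y,\varepsilon\dv(g|_Y))$ is klt at $x$. For rational $0<\tau<1$, put $\Delta_i=\varepsilon\dv(g)+\tau\sum_{j>i}\dv(h_j)$. If $(Y_i,\Delta_i|_{Y_i})$ is klt at $x$, then so is $(Y_{i-1},\Delta_{i-1}|_{Y_{i-1}})$, by Theorem \ref{thm:IA}. Descending from $i=c$, we see that $(X,\Delta_0)$ is klt at $x$. Hence $a_v(X)>\tau v(h)+\varepsilon v(g)$. Now let $\tau\to1$.
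\end{proof}

\begin{thm}[{\cite[Theorem 8.2]{NS25}}]\label{thm:PIA}
Let $\fa$ be an $\mathbb R$-ideal on $X$, no factor of which vanishes identically on $Y$, and put $\fb=\fa\OO_Y$. Then
\[
\mld_x(X,h\fa)=\mld_x(Y,\fb).
\]
\end{thm}

\begin{proof}
If $Y=\{x\}$, then the $h_i$ are local coordinates, $\fa$ is trivial at $x$, and both sides are $0$. So assume $\dim Y\ge1$. The statement is \'etale local, so we may also assume that $X=M/G$ as in Section \ref{sec:jets}, and that the $h_i$ generate the ideal of $Y$ on $X$.

\smallskip
\emph{Step 1: a log resolution.}
The $h_i$ form a regular system of parameters at the generic point of $Y$. We can therefore choose a regular function $g$ on $X$, vanishing at $x$ but not identically on $Y$, such that on $U=(g\ne0)$ the following hold: $U$ is smooth, $\fa$ is trivial, and the $\dv(h_i)$ are distinct smooth prime divisors with normal crossings.

Take a log resolution $\mu\colon W\to X$ of $g$, the $h_i$, the factors of $\fa$ and $\fm_x$ that is an isomorphism over $U$ \cite[Theorem 10.45]{Kol13}. Let $D_i\subset W$ be the closure of $\dv(h_i)\cap U$, and let the $F_j$ be the components of $\dv_W(g)$. Then $\sum D_i+\sum F_j$ has simple normal crossings, and $\mu^{-1}(x)$ is a union of some of the $F_j$. We have $a_{D_i}(X,h\fa)=0$, and we put $a_j=a_{F_j}(X,h\fa)$.

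The intersection $Y'=D_1\cap\dots\cap D_c$ is smooth, and none of its components lies in an $F_j$. So it is the strict transform of $Y$, and $\sum F_j|_{Y'}$ has simple normal crossings. Take the residue along $Y'$ in
\[
K_W+\sum_iD_i+\sum_j\bigl(1-a_{F_j}(X,h)\bigr)F_j=\mu^*\bigl(K_X+\dv(h)\bigr).
\]
On $Y\cap U$ this residue agrees with the one that gives $(K_X+\dv(h))|_Y=K_Y$. Hence $K_{Y'/Y}=\sum_j(a_{F_j}(X,h)-1)F_j|_{Y'}$. It follows that each component of $F_j|_{Y'}$ has log discrepancy $a_j$ with respect to $(Y,\fb)$.

Call a family $(q_j)$ of non-negative integers \emph{admissible} if there is a point $P\in Y'\cap\mu^{-1}(x)$, not necessarily closed, such that $q_j>0$ exactly when $P\in F_j$. In that case $q_j>0$ for some $j$ with $\mu(F_j)=\{x\}$. So the monomial valuations with weights $q_j$ on $W$ and on $Y'$ have center $x$, and Lemma \ref{lem:snc}(2) gives
\begin{equation}\label{eq:adm}
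\mld_x(X,h\fa)\le\sum_ja_jq_j\qquad\text{and}\qquad\mld_x(Y,\fb)\le\sum_ja_jq_j .
\end{equation}

\smallskip
\emph{Step 2: the inequality $\le$.}
Let $v$ be a divisorial valuation over $Y$ with center $x$. The family $q_j=v(F_j|_{Y'})$ is admissible. By \eqref{eq:adm} and Lemma \ref{lem:snc}(1), we get $\mld_x(X,h\fa)\le\sum a_jq_j\le a_v(Y,\fb)$.

\smallskip
\emph{Step 3: the inequality $\ge$.}
Let $E$ be a prime divisor over $X$ with center $x$. It suffices to prove $\mld_x(Y,\fb)\le a_E(X,h\fa)$, because a negative minimal log discrepancy is $-\infty$. Since $g$ vanishes along every $F_j$, there is a $\kappa>0$ with
\[
\dv_W(h_i)\le D_i+\kappa\dv_W(g)\qquad(1\le i\le c).
\]
Take $\varepsilon$ from Lemma \ref{lem:klt}, and take $w$ from Proposition \ref{prop:key} for some large $m>\kappa\,a_E(X,h)/\varepsilon$. Then $\varepsilon\,w(g)\le a_w(X,h)\le a_E(X,h)$, and so
\[
w(D_i)\ge w(h_i)-\kappa\,w(g)\ge m-\kappa\,a_E(X,h)/\varepsilon>0\qquad(1\le i\le c).
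\]
Thus the center of $w$ on $W$ lies in $Y'$, and the family $q_j=w(F_j)$ is admissible. By \eqref{eq:adm}, Lemma \ref{lem:snc}(1) and Proposition \ref{prop:key},
\[
\mld_x(Y,\fb)\le\sum_ja_jw(F_j)\le a_w(X,h\fa)\le a_E(X,h\fa).\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{cor}[{\cite[Corollary 9.1]{NS25}}]\label{cor:PIA}
Let $X$, $Y$ and $x$ be as in Section \ref{sec:PIA}. Let $D\ni x$ be a prime divisor on $Y$ that is Cartier and klt at $x$. If no factor of an $\mathbb R$-ideal $\fa$ on $Y$ vanishes identically on $D$, then
\[
\mld_x\bigl(Y,\fa\OO_Y(-D)\bigr)=\mld_x(D,\fa\OO_D).
\]
\end{cor}

\begin{proof}
Lift $\fa$ to an $\mathbb R$-ideal $\tilde\fa$ on $X$, and lift a local equation of $D$ to $h_{c+1}\in\OO_{X,x}$. Theorem \ref{thm:PIA}, applied to $Y\subset X$ and to $D\subset X$, identifies each side with $\mld_x(X,h_1\cdots h_{c+1}\tilde\fa)$.
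\end{proof}

For Theorem \ref{thm:introLSC} we also need semi-continuity on the ambient variety. This is due to Nakamura \cite[Corollary 1.3]{Nak16}, and it is quoted at the same point in \cite{NS25}. It follows quickly from Lemmas \ref{lem:A} and \ref{lem:B} by the method of \cite{EMY03,Nak16}, so we include a proof.

\begin{prop}\label{prop:LSC}
Let $\fa$ be an $\mathbb R$-ideal on a variety $X$ with a quotient singularity at $x$. Then $\mld_{x'}(X,\fa)\ge\mld_x(X,\fa)$ for all closed points $x'$ near $x$.
\end{prop}

\begin{proof}
\'Etale morphisms are open, so we may assume that $X=M/G$ as in Section \ref{sec:jets} and that $\pi^{-1}(x)=\{y\}$. We may also assume $\mld_x(X,\fa)\ge0$. After shrinking, $(X,\fa)$ is then log canonical \cite[Corollary 2.31]{KM98}.

Take a log resolution $W$, with $F_j$ and $a_j\ge0$ as in Lemma \ref{lem:snc}. Choose $m\ge1$ with $m\ge\sum_j\ord_{F_j}\fa_i$ for all $i$. Let $E$ be a prime divisor over $X$ with center $S$ on $W$. Complete the equations of the $F_j\supset S$ to a regular system of parameters at the generic point of $S$. Applied near that point to the coordinate divisors, Lemma \ref{lem:snc} shows that the monomial valuation with all weights $1$ has log discrepancy at most $a_E(X,\fa)$. This valuation has the same center as $E$, and its order on each $\fa_i$ is at most $m$. So every $\mld_{x'}(X,\fa)$ can be computed using only prime divisors $E$ with $\ord_E\fa_i\le m$ for all $i$.

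For each $\gamma\in G$, choose eigen-coordinates $x_1,\dots,x_N$ at $y$. After shrinking, they are regular on $M$ and their differentials form a basis of $\Omega_M$. At any closed point $y'$ of the fixed locus $M^\gamma$, the functions $x_i-x_i(y')$ are eigen-coordinates with the same $e_i$. The Taylor coefficients of a regular function in these coordinates depend regularly on $y'$. So for $\nu\in\{0,\dots,m\}^p$, the cones
\[
Z_{\gamma,\nu}(y')=\bigcap_{i=1}^p\Cont^{\ge\nu_i}(\fa_i)\subset V
\]
formed at the points $y'$ are the fibers of a closed subset of $M^\gamma\times V$. The dimension of a cone is its local dimension at the origin, so $\dim Z_{\gamma,\nu}(y')$ is upper semi-continuous in $y'$. There are finitely many pairs $(\gamma,\nu)$. Shrinking once more, we have $\codim Z_{\gamma,\nu}(y)\le\codim Z_{\gamma,\nu}(y')$ for all $\gamma$, $\nu$ and $y'\in M^\gamma$.

Now let $E$ have center a closed point $x'$, with $\nu_i:=\ord_E\fa_i\le m$. Lemma \ref{lem:A} provides $\gamma$ and $y'\in M^\gamma$ such that
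\[
\codim Z_{\gamma,\nu}(y)+\age'(\gamma)\le\codim Z_{\gamma,\nu}(y')+\age'(\gamma)\le a_E(X).
\]
Lemma \ref{lem:B}, applied at $y$, gives a valuation $w$ with center $x$ such that $a_w(X)\le a_E(X)$ and $w(\fa_i)\ge\nu_i$. Hence $\mld_x(X,\fa)\le a_w(X,\fa)\le a_E(X,\fa)$.
\end{proof}

\begin{thm}[{\cite[Theorem 9.2]{NS25}}]\label{thm:LSC}
Let $X$ be a variety with quotient singularities, and let $Y\subset X$ be a klt subvariety of codimension $c$ that is locally defined by $c$ equations. For every $\mathbb R$-ideal $\fa$ on $Y$, the function $x\mapsto\mld_x(Y,\fa)$ on the closed points of $Y$ is lower semi-continuous.
\end{thm}

\begin{proof}
The question is local, so we may assume that $h_1,\dots,h_c$ generate the ideal of $Y$ on $X$. Lift $\fa$ to an $\mathbb R$-ideal $\tilde\fa$ on $X$. By Theorem \ref{thm:PIA}, the function in question is the restriction to $Y$ of $x\mapsto\mld_x(X,h_1\cdots h_c\,\tilde\fa)$. That function is lower semi-continuous by Proposition \ref{prop:LSC}.
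\end{proof}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99} F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[dFD20]{dFD20} T.~de Fernex and R.~Docampo, \emph{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL02]{DL02} J.~Denef and F.~Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

\bibitem[ELM04]{ELM04} L.~Ein, R.~Lazarsfeld, and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c{t}\u{a}, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

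\bibitem[GNS26]{GNS26} Y.~Gongyo, Y.~Nakamura, and K.~Shibata, \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM07]{HM07} C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[Kol92]{Kol92} J.~Koll\'ar (ed.), \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

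\bibitem[Lan26]{Lan26} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26} J.~Liu, \emph{Lower semicontinuity of minimal log discrepancies}, preprint, December 2026.

\bibitem[Mus01]{Mus01} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Nak16]{Nak16} Y.~Nakamura, \emph{On semi-continuity problems for minimal log discrepancies}, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient singularities II: Non-linear actions}, Algebr. Geom. \textbf{12} (2025), 443--496; arXiv:2112.09502.

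\bibitem[NS26a]{NS26a} Y.~Nakamura and K.~Shibata, \emph{A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS26b]{NS26b} Y.~Nakamura and K.~Shibata, \emph{A characterization of virtually free actions via arc spaces and its application to the lower semi-continuity conjecture}, arXiv:2606.24592.

\bibitem[Sho04]{Sho04} V.~V.~Shokurov, \emph{Letters of a bi-rationalist. V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Tak03]{Tak03} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003), 825--836.

\bibitem[Tem12]{Tem12} M.~Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. \textbf{161} (2012), 2207--2254.

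\bibitem[Yas04]{Yas04} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
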